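\documentclass[12pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Cr}{Cr}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{An explicit sequence of derived-equivalent rational threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Lesieutre's theorem that infinitely many
  non-isomorphic blow-ups of \(\P^3\) at \(8\) points can share one
  derived category.  The points are given by explicit integer
  coordinates, and each configuration is obtained from the previous
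  one by inverting a \(4 \times 4\) matrix and then inverting its
  entries.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth complex projective varieties \(X\) and \(Y\) are called
derived-equivalent if their bounded derived categories of coherent
sheaves, \(D(X)\) and \(D(Y)\), are equivalent as triangulated
categories.  A surface is derived-equivalent to only finitely many
others~\cite{bridgelandmaciocia},~\cite{kawamata}, and Kawamata
conjectured the same in every dimension~\cite[Conjecture
1.5]{kawamata}.  Lesieutre disproved the conjecture by blowing up
\(\P^3\) at \(8\) very general points~\cite{lesieutre}.

This note proves his theorem by writing the points down.  A
\emph{configuration} is an ordered list \(\bp = (p_1,\dots,p_8)\) of
distinct points of \(\P^3\), and \(X_\bp\) is the corresponding
blow-up.  For an integer \(n \geq 2\), let \(\bp_n\) consist of the
coordinate points \(e_1,\dots,e_4\), followed by the columns of
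\[
A_n = \begin{pmatrix}
1-n & n & n & n \\
n & 1-n & n & n \\
n & n & 1-n & n \\
n & n & n & 1-n
\end{pmatrix}.
\]

\begin{theorem*}
  The threefolds \(X_{\bp_n}\) are all derived-equivalent, and they
  fall into infinitely many isomorphism classes.  In particular, there
  is an infinite set \(W\) of configurations whose blow-ups are
  pairwise derived-equivalent and pairwise non-isomorphic.
\end{theorem*}

\noindent As in~\cite{lesieutre}, the proof has three steps, which are
Lemmas 1, 2, and 3.
\begin{enumerate}
\item The threefold \(X_\bp\) determines the set of eight points up to
  projective equivalence.
\item A Cremona transformation centered at four of the points does not
  change \(D(X_\bp)\).
\item One such transformation takes \(\bp_n\) to \(\bp_{n+1}\), and a
  cross-ratio recovers \(n\) from \(\bp_n\).
\end{enumerate}

The main simplification is in the third step.  The infinite Cremona
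orbit of~\cite{lesieutre} is found within Coble's
theory~\cite{dolgachevortland}, by placing the points on an elliptic
quartic, classifying certain divisors on the blow-up by restriction to
that curve, and following their classes with the Jordan form of a \(9
\times 9\) matrix.  An induction is also needed to see that every
transformation is defined.  Infinite orbits follow as well from
Gachet's stronger theorem that Coble's representation is
faithful~\cite{gachet}, whose proof likewise uses the elliptic quartic
and the action on divisor classes.  Here all of this is replaced by
one matrix product and one cross-ratio.  No generality assumption is
made, and the threefolds are defined over \(\Q\).

The matrices come from statistical mechanics, where Bellon, Maillard,
and Viallet studied the composite of matrix inversion and entrywise
inversion~\cite{bmv}.  The \(A_n\) are weight matrices of the
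four-state Potts model, on which this composite is known to act by a
translation; see Angl\`es d'Auriac, Maillard, and
Viallet~\cite[\S 8.1]{amv}.  Entrywise inversion is related to Cremona
transformations of point sets in~\cite{landsberg}.  The contribution
of this note is to observe that the Potts translation supplies the
orbit needed for Lesieutre's theorem.

The first two steps are known, and we include short proofs.  The
second is a case of the flop theorem of Bondal and
Orlov~\cite{bondalorlov}, which we prove by the mutation method
of~\cite{bondalorlov},~\cite{adm}, and~\cite{morimura}.  Treating the
six flopped curves together avoids the non-projective intermediate
varieties that occur in~\cite{lesieutre}.  The only substantial result
we quote is Orlov's blow-up formula.

\section{The example}

Let \(E_1,\dots,E_8\) be the exceptional divisors of \(X_\bp \to
\P^3\), and let \(H\) be the pullback of the class of a plane.

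\begin{lemma}[cf.~\cite{dolgachevortland}, Ch.\ V.1]
\label{isomorphic}
If \(X_\bp \cong X_\bq\), then \(\bp\) is projectively equivalent to a
reordering of \(\bq\).
\end{lemma}
\begin{proof}
  We claim that the \(E_i\) are the only surfaces \(S \cong \P^2\) in
  \(X_\bp\) with normal bundle \(\cO(-1)\).  Such an \(S\) meets some
  \(E_i\), because surfaces in \(\P^3\) have ample normal bundle.  If
  \(S \neq E_i\), then \(S \cap E_i\) contains a curve \(\Gamma\).  We
  have \(S \cdot \Gamma < 0\) since \(\Gamma \subset S\), but \(S
  \cdot \Gamma > 0\) since \(S\vert_{E_i}\) is a nonzero effective
  divisor on \(E_i \cong \P^2\).  This proves the claim.

  An isomorphism \(X_\bp \to X_\bq\) therefore matches up the
  exceptional divisors.  It also preserves \(H\), since \(4H = 2\sum
  E_i - K_{X_\bp}\) and the Picard group is torsion-free.  The
  blow-down is the morphism given by \(|H|\), so the isomorphism
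  descends to a linear automorphism of \(\P^3\) taking one set of
  points to the other.
\end{proof}

Let \(T \subset \P^3\) be the torus on which the coordinates
\(x_1,\dots,x_4\) are all nonzero.  The standard Cremona
transformation is the involution \(\Cr\) of \(T\) that inverts each
coordinate.  If \(\bp = (e_1,\dots,e_4,p_5,\dots,p_8)\) is a
configuration with \(p_5,\dots,p_8 \in T\), its \emph{Cremona
  transform} is
\[
\bq = (e_1,\dots,e_4,\Cr(p_5),\dots,\Cr(p_8)).
\]

We recall the classical resolution of \(\Cr\).  Let \(Z\) be the toric
variety obtained from \(\P^3\) by blowing up the coordinate points and
then the strict transforms of the six coordinate lines.  If
\(v_1,\dots,v_4\) generate the rays of the fan of \(\P^3\), then the
fan of \(Z\) has a ray \(v_J = \sum_{i \in J} v_i\) for each nonempty
proper subset \(J \subset \{1,2,3,4\}\), and a cone for each chain of
such subsets.  Since \(-v_J = v_{J^c}\), the map \(\Cr\) extends to an
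involution of \(Z\).  It exchanges the divisors over opposite lines,
such as \(x_1=x_2=0\) and \(x_3=x_4=0\).  Each of these two divisors
is \(\P^1 \times \P^1\) with coordinates \(x_3/x_4\) and \(x_1/x_2\);
the first is blown down by \(x_3/x_4\), and the second by \(x_1/x_2\).

Now let \(Y\) be the blow-up of \(Z\) at \(p_5,\dots,p_8\).  The
involution identifies \(Y\) with the blow-up of \(Z\) at
\(\Cr(p_5),\dots,\Cr(p_8)\), so there are two morphisms
\[
X_\bp \xleftarrow{\ \ f\ \ } Y \xrightarrow{\ \ g\ \ } X_\bq.
\]
Each blows up six disjoint smooth rational curves.  They have the same
exceptional divisors \(F_1,\dots,F_6 \cong \P^1 \times \P^1\), on
which \(f\) is the first projection and \(g\) is the second.  The
normal bundle of \(F_k\) thus has degree \(-1\) on both rulings, so it
is \(\cO(-1,-1)\).  By adjunction, \(\omega_Y\vert_{F_k} \cong
\cO(-1,-1)\) too.

Orlov's formula~\cite[Theorem 4.3]{orlov},~\cite[Proposition
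11.18]{huybrechts} says the following.  Let \(h : \widetilde X \to X\)
be the blow-up of a smooth projective threefold along a smooth curve
\(C\), with exceptional divisor \(j : F \to \widetilde X\) and
projection \(r : F \to C\).  Then the derived functors \(h^*\) and
\(\Phi = j_*(r^*(-) \otimes \cO_F(F))\) are fully faithful, and there
is a semiorthogonal decomposition
\[
D(\widetilde X) = \langle \Phi D(C),\ h^* D(X) \rangle,
\]
with no nonzero morphisms from right to left.  The curve may be
disconnected, since its components can be blown up one at a time.

\begin{lemma}[cf.~\cite{bondalorlov}]
\label{flop}
If \(\bq\) is the Cremona transform of \(\bp\), then \(X_\bp\) and
\(X_\bq\) are derived-equivalent.
\end{lemma}
\begin{proof}
  Let \(\cF(a,b) \subset D(Y)\) be the subcategory generated by the
  six sheaves \(\cO_{F_k}(a,b)\).  Since \(D(\P^1) = \langle
  \cO(a),\cO(a+1) \rangle\) for every \(a\), Orlov's formula for \(f\)
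  and for \(g\) gives
  \begin{align*}
    D(Y) &= \langle \cF(-1,-1),\ \cF(0,-1),\ f^*D(X_\bp) \rangle, \\
    D(Y) &= \langle \cF(-1,-2),\ \cF(-1,-1),\ g^*D(X_\bq) \rangle.
  \end{align*}
  By Serre duality, a decomposition \(D(Y) = \langle \cA,\cB \rangle\)
  with \(\cA\) admissible yields another, \(D(Y) = \langle \cB, \cA
  \otimes \omega_Y^{-1} \rangle\).  Apply this to the second line with
  \(\cA = \cF(-1,-2)\), which is generated by an exceptional
  collection and has \(\cA \otimes \omega_Y^{-1} = \cF(0,-1)\).  Both
  lines now begin with \(\cF(-1,-1)\), and taking its left orthogonal
  gives
  \[
  \langle \cF(0,-1),\ f^*D(X_\bp) \rangle
  = \langle g^*D(X_\bq),\ \cF(0,-1) \rangle.
  \]
  The Verdier quotient of this category by \(\cF(0,-1)\) is equivalent
  both to \(D(X_\bp)\) and to \(D(X_\bq)\).
\end{proof}

\begin{lemma}[cf.~\cite{amv}, \S 8.1]
\label{orbit}
After a linear change of coordinates and a reordering, \(\bp_n\) has
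Cremona transform \(\bp_{n+1}\).  No two of the \(\bp_n\) are
projectively equivalent as ordered configurations.
\end{lemma}
\begin{proof}
  Let \(U\) be the \(4 \times 4\) matrix of ones, so that \(A_n = nU -
  (2n-1)I\), and put \(B_n = nU - (2n+1)I\).  Since \(U^2 = 4U\),
  \[
  B_n A_n = (4n^2-1) I.
  \]
  Hence \(B_n\) moves the last four points of \(\bp_n\) to the
  coordinate points, and the first four to the columns of \(B_n\).
  These columns have entries \(-n-1\) and \(n\), so they lie in \(T\);
  in particular the eight points are distinct.  Exchange the two
  quadruples.  We have
  \[
  \Cr\,[-n-1:n:n:n] = [-n:n+1:n+1:n+1],
  \]
  and by symmetry \(\Cr\) takes each column of \(B_n\) to the
  corresponding column of \(A_{n+1}\).

  For the second assertion, consider the pencil of planes through the
  points \(p_3\) and \(p_4\) of \(\bp_n\).  Its members through
  \(p_1\), \(p_2\), \(p_7\), and \(p_5\) are given by \(x_1/x_2 =
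  \infty\), \(0\), \(1\), and \(\frac1n - 1\).  The cross-ratio of
  these four planes is a projective invariant, and it determines
  \(n\).
\end{proof}

\begin{proof}[Proof of Theorem]
  Changing coordinates and reordering the points do not affect the
  blow-up, so Lemmas~\ref{flop} and~\ref{orbit} give \(D(X_{\bp_n})
  \cong D(X_{\bp_{n+1}})\) for all \(n \geq 2\).  Fix \(m\).  If
  \(X_{\bp_n} \cong X_{\bp_m}\), then by Lemma~\ref{isomorphic} the
  configuration \(\bp_n\) is projectively equivalent to one of the
  \(8!\) reorderings of \(\bp_m\), and by Lemma~\ref{orbit} each
  reordering accounts for at most one \(n\).  So infinitely many
  isomorphism classes occur, and we form \(W\) by taking one \(\bp_n\)
  for each.
\end{proof}

\begin{remarks}
  The proof in~\cite{lesieutre} shows that \(W\) can be found in the
  Cremona orbit of any very general configuration, and this also
  follows from our example.  Write a general configuration as the
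  coordinate points followed by the columns of a matrix \(A\).  The
  step in Lemma~\ref{orbit} replaces \(A\) by the entrywise inverse of
  \(A^{-1}\), and is defined whenever \(A^{-1}\) exists and has no
  zero entry.  The cross-ratio is \(a_{11}a_{23}/(a_{21}a_{13})\).
  For each \(k\), the condition that the first \(k\) steps are defined
  and give distinct cross-ratios is Zariski open, and it holds at
  \(A_2\).  A very general \(A\) satisfies all of these conditions,
  and the proof of the theorem then applies unchanged.

  Geometrically, every \(\bp_n\) lies on the four lines joining
  \([1:1:1:1]\) to the coordinate points, with two points on each
  line.  These lines form a degenerate elliptic quartic.  Singular
  curves of genus one have been used before to make the Cremona action
  explicit, in the construction of automorphisms and
  pseudoautomorphisms of positive
  entropy~\cite{mcmullen},~\cite{perronizhang}.
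\end{remarks}

\end{document}
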